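# Global well-posedness in the energy space for a stochastic Navier–Stokes fluid coupled to an elastic beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-dimensional viscous incompressible fluid in a channel whose upper wall is an undamped elastic beam. Both are driven by multiplicative noise. Tawri and Čanić constructed martingale solutions of this moving-boundary problem up to a positive stopping time. We prove that finite-energy weak solutions are pathwise unique, are continuous in the energy space, and satisfy the Itô energy identity. If the noise has at most linear growth, they exist for all time on the given probability space, and almost surely the channel never collapses. Uniqueness is new even without noise: it is the analogue for this problem of the Lions–Prodi theorem.

## 1. Introduction

### 1.1 The problem

Fix $L,R,\nu>0$. The beam has displacement $\eta$, velocity $\xi$ and height $h=R+\eta$. The fluid occupies $\Omega_h=\{0<x<L,\ 0<y<h(t,x)\}$. Put $Q=(0,L)\times(0,1)$ and $\hat u(x,z)=u(x,zh(x))$. With $\Lambda=\partial_x^4-\partial_x^2$ and $\sigma=\nu(\nabla u+\nabla u^T)-p\,\mathrm{Id}$, the model of [1] is
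$$
\begin{aligned}
&du+(u\cdot\nabla u-\operatorname{div}\sigma)\,dt=h^{-1}G_f(x,y/h)\,dW,\qquad \operatorname{div}u=0,\\
&d\eta=\xi\,dt,\qquad d\xi+\Lambda\eta\,dt=-e_2\cdot\sigma|_{y=h}(-h_x,1)\,dt+G_s\,dW .
\end{aligned}\tag{1.1}
$$
The beam is clamped, and $u=(0,\xi)$ on it. On the bottom, $u_2=\partial_yu_1=0$. At $x=0,L$ we impose $u_2=0$ and $p+\frac12|u|^2=P_{in},P_{out}$, where $P_{in},P_{out}\in L^2_{loc}[0,\infty)$ are given. The energy and dissipation are
$$
\mathcal E=\tfrac12\int_{\Omega_h}|u|^2+\tfrac12\int_0^L(\xi^2+\eta_x^2+\eta_{xx}^2),\qquad D^2=\int_{\Omega_h}|\nabla u|^2 .
$$

The noise $W=(W^i)$ is a sequence of independent Brownian motions on a stochastic basis satisfying the usual conditions. The coefficient $G=(G^i_f,G^i_s)_i$ depends on $(\eta,\xi,\hat u)$. We use two hypotheses.

* **(N1)** $G$ takes values in $\ell^2(L^2(Q)^2\times L^2(0,L))$. It is Lipschitz on each bounded subset of $H_0^2\times L^2\times L^2(Q)^2$ on which $h$ is bounded away from $0$.
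* **(N2)** $\sum_i\big(\int_Q|G_f^i|^2/h+\int_0^L|G_s^i|^2\big)\le C(1+\mathcal E)$.

The assumption in [1] implies (N1). Hypothesis (N2) is linear growth of the physical force in the energy norm. It holds for the example given in [1], where $G^i$ is a multiple of $(h\hat u,\xi)$.

A *finite-energy state* is a triple $(\eta,\xi,u)\in H^2_0\times L^2\times L^2(\Omega_h)^2$ with $h>0$, $\operatorname{div}u=0$, and normal traces $u_2=0$ on the bottom and $u\cdot(-h_x,1)=\xi$ on the beam. States are compared through $(\eta,\xi,\hat u)\in H_0^2\times L^2\times L^2(Q)^2$, the *energy space*. Initial states are deterministic.

**Definition.** Let $\tau$ be a bounded stopping time. A *weak solution* on $[0,\tau]$ is an adapted, weakly continuous process of finite-energy states with the following properties. Almost surely $\eta_t=\xi$, $\hat u\in L^2(0,\tau;H^1)$, $u=(0,\xi)$ on the beam, and $u_2=0$ on the rest of the boundary. Moreover
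$$
\begin{aligned}
d\Big[\int u\cdot w+\int\xi\zeta\Big]={}&\Big[\int u\cdot w_t+\int\xi\zeta_t-\mathfrak b(u,w)+\tfrac12\int\xi^2\zeta-\nu\int\nabla u:\nabla w\\
&-(\Lambda\eta,\zeta)+\ell(w)\Big]dt+\sum_i\Big[\int_QG_f^i\cdot\hat w+\int G_s^i\zeta\Big]dW^i .
\end{aligned}\tag{1.2}
$$
Here
$$
\mathfrak b(u,w)=\tfrac12\int(u\cdot\nabla u\cdot w-u\cdot\nabla w\cdot u),\qquad \ell(w)=P_{in}\int_{x=0}w_1-P_{out}\int_{x=L}w_1 .
$$
The test pairs are adapted, with $\zeta\in C^1_tH_0^2$ and $w$ divergence free and $C^1$ in $(t,x,y)$. They satisfy $w=(0,\zeta)$ on the beam and $w_2=0$ on the rest of the boundary.

This is the moving-domain formulation of [1]. The viscous term is written there with symmetric gradients. The two versions agree because the boundary conditions give $\int\det\nabla u=0$. We assume no energy inequality and no moment bound.

### 1.2 Main result

**Theorem 1.** Assume (N1), and fix a finite-energy initial state.

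**(a) Uniqueness.** Two weak solutions with this initial state and the same $W$ coincide almost surely on their common interval of definition.

**(b) Energy identity.** Every weak solution has strongly continuous paths in the energy space and satisfies $\eta\in L^2_tH^{5/2}$ almost surely. It obeys the Itô energy identity (3.5).

**(c) Existence and absence of contact.** On every stochastic basis there is a weak solution, adapted to the completed filtration of $W$, on a maximal interval $[0,\tau_*)$ with $\tau_*>0$. Almost surely on $\{\tau_*<\infty\}$,
$$\sup_{t<\tau_*}\mathcal E(t)+\int_0^{\tau_*}D^2\,dt=\infty .$$
If $\tau\le T$ is a stopping time with $\tau<\tau_*$, $\sup_{t\le\tau}\mathcal E\le M$ and $\int_0^\tau D^2\le M$, then for all $\delta>0$
$$
\mathbb P\Big(\min_{t\le\tau,\ x}h\le\delta\Big)\le C(M,T,L,R,\nu)\,\delta^{1/3}\int_0^L\frac{dx}{h(0,x)} .\tag{1.3}
$$

**(d) Global well-posedness.** If (N2) also holds, then $\tau_*=\infty$. Thus, almost surely, $h>0$ at all times. Convergence of initial states in the energy space implies convergence of the solutions in that space, locally uniformly in time, in probability.

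The same statements hold for the $x$-periodic channel with a no-slip bottom.

For $G=0$, the theorem says that every finite-energy state generates exactly one Leray–Hopf solution, and that this solution is global and never makes contact.

### 1.3 Previous results and what is new

*Stochastic theory.* For (1.1), Tawri and Čanić [1] obtained martingale solutions up to a stopping time. They left open the existence of pathwise solutions and what happens afterwards. Pathwise well-posedness is known when the coupling is imposed on a *fixed* interface, by Kuan and Čanić [2] and by Brandt, Hieber and Roy [3]. On moving domains, Breit, Mensah and Moyo [4] constructed martingale solutions with transport noise. Breit and Mensah [5] showed that a suitably strong transport noise prevents self-intersection of a damped shell up to a given time, with any prescribed probability less than one.

*Deterministic uniqueness.* In a fixed planar domain, weak solutions are unique by Lions and Prodi [6]. For the fluid–beam problem, the best result I know is that of Schwarzacher and Sroczinski [7]. It assumes that one of the solutions has $\partial_tu\in L^2_t\widetilde W^{-1,2}$, the dual of a full, non-solenoidal Sobolev space. They point out that the earlier argument of Guidoboni, Guidorzi and Padula [8] appears to need a similar assumption. In October 2026, Breit and Mensah [5] wrote, of the two-dimensional problem with a damped curved beam, that uniqueness for data in the energy space "is not known and probably not even expected".

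*Deterministic contact.* Grandmont and Hillairet [9] excluded contact for strong solutions with a damped beam. For the undamped beam, weak solutions that allow contact were constructed in [10], and strong solutions up to contact in [11]. Liu [12] recently proved global existence without contact for *strong* solutions in the periodic channel, with data $(u,h,h_t)\in H^1\times H^3\times H^1$. With Navier slip, contact can occur [13].

Theorem 1 removes the extra hypothesis of [7] in the two channel geometries treated here. To my knowledge it is also the first pathwise uniqueness theorem, and the first almost-sure global existence theorem, for a stochastic incompressible fluid–structure problem with a moving interface.

### 1.4 The method

We pull solutions back to $Q$ by the Piola transform, as in [7, 8]. The kinetic energy becomes a quadratic form $m_\eta$ that depends on the unknown. Comparing two solutions then produces the term $(m_{\eta_1}-m_{\eta_2})(\partial_t\Psi_2,\Psi_1-\Psi_2)$, which has no meaning for weak solutions.

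The new ingredient is the exact splitting
$$
m_{\eta_1}(\Psi,\Phi)-m_{\eta_2}(\Psi,\Phi)=m_{\eta_1}(\mathcal R\Psi,\Phi)+m_{\eta_2}(\Psi,\mathcal S\Phi).
$$
Both $\mathcal R$ and $\mathcal S$ preserve incompressibility and all boundary conditions, and both gain one derivative on the beam. We absorb $\mathcal R$ into the unknown and $\mathcal S$ into the test function, so the bad term never appears. The construction resembles Bony's paraproduct, but it uses Galerkin projections that are orthogonal for the two different kinetic energies.

The $H^{5/2}$ bound is an endpoint version of an estimate of Muha and Schwarzacher [14]. The no-contact proof uses the test function of [9] with a height-dependent elliptic regularization, a device introduced by Liu [12]. We use a fourth-order regularization in place of his second-order one, and we justify the argument for weak solutions with noise.

## 2. Reformulation on a fixed domain

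Unmarked norms $\|\cdot\|$ are $L^2$ norms.

### 2.1 Spaces

Let $\Lambda$ carry the clamped boundary conditions. Put $B_s=D(\Lambda^{s/4})$ and $\|\zeta\|_s=\|\Lambda^{s/4}\zeta\|$. Then $B_2=H_0^2$, and $B_1=H_0^1$ by interpolation [15, Ch. 1, Thm. 11.6]. Hence, for $|s|\le1$ and $\zeta=\sum_k\zeta_k\sin(k\pi x/L)$, we have $\|\zeta\|_s^2\simeq\sum k^{2s}\zeta_k^2$.

Write $u=\nabla^\perp\psi=(\psi_y,-\psi_x)$ with $\psi(x,0)=0$, and put $\Psi=\hat\psi$. Then
$$
\hat u=T_h\Psi:=\Big(\frac{\Psi_z}h,\ -\Psi_x+\frac{zh_x}h\Psi_z\Big),\qquad \xi=\gamma\Psi:=-\partial_x\Psi(\cdot,1).
$$
Define
$$
\begin{aligned}
X&=\{\Psi\in H^1(Q):\Psi|_{z=0}=0\},& H&=\{\Psi\in X:\gamma\Psi\in L^2\},\\
V&=\{\Psi\in X\cap H^2:\Psi_z|_{z=1}=0,\ \Psi_x|_{x=0,L}=0\},&\mathcal D&=\{\Psi\in V:\gamma\Psi\in B_2\}.
\end{aligned}
$$
Expanding in $x$ shows that $\gamma$ is bounded $X\to B_{-1/2}$ and $V\to B_{1/2}$. A bounded right inverse for both is
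$$
E\zeta=\sum_{k\ge1}\frac{L\zeta_k}{k\pi}\cos\frac{k\pi x}L\,\omega(k(1-z)),
$$
where $\omega$ is smooth, equals $1$ near $0$, and vanishes on $[\frac12,\infty)$.

Let $X^\circ=X\cap\ker\gamma$, with inner product $\int\nabla\Psi\cdot\nabla\Phi$, and let $V^\circ=V\cap X^\circ$. An orthogonal basis of $X^\circ$ is
$$
z,\qquad\cos(k\pi x/L)\sin(l\pi z)\quad(k\ge0,\ l\ge1).\tag{2.1}
$$
Flattening these functions near $z=1$ shows that $V^\circ$ is dense in $X^\circ$. So there is a positive self-adjoint operator $A$ on $X^\circ$, with compact resolvent and domain $V^\circ$, such that $\|A\Psi\|_{X^\circ}=\|\Psi\|_{H^2}$.

Decompose $\Psi=\Psi^\circ+E\gamma\Psi$. For $s=0,1$ set
$$
|\Psi|_s^2=\|A^s\Psi^\circ\|^2_{X^\circ}+\|\gamma\Psi\|^2_{s-1/2},\qquad |\Psi|_s^+=|\Psi|_s+\|\gamma\Psi\|_{s+1/2},
$$
and let $\|\Psi\|_H^2=\|\Psi^\circ\|_{X^\circ}^2+\|\gamma\Psi\|^2$. Then $|\cdot|_0$ is equivalent to the $H^1$ norm on $X$, and $|\cdot|_1$ to the $H^2$ norm on $V$. The operator $J=E\Lambda^{1/4}$ satisfies $|J\zeta|_s=\|\zeta\|_{s+1/2}$.

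For $j\ge0$ let
$$
\pi_j=\mathbf 1_{[0,2^j]}(\Lambda^{1/4}),\qquad P_j\Psi=\mathbf 1_{[0,2^j]}(A)\Psi^\circ+E\pi_j\gamma\Psi ,
$$
and put $P_{-1}=0$. The spaces $H_j=P_jX\subset\mathcal D$ are finite-dimensional, and $P_j\to\mathrm{Id}$ strongly on $X$, $H$, $V$ and $\mathcal D$. Put $H_\infty=\bigcup_jH_j$ and
$$
e_j(\Psi)=|\Psi-P_j\Psi|_0,\qquad[\Psi]=\sum_{j\ge-1}2^{j/2}e_j(\Psi).
$$
The spectral theorem gives
$$
|\Phi|_1\lesssim2^j|\Phi|_0,\qquad|\Phi|_1^+\lesssim2^j|\Phi|_0^+,\qquad[\Phi]\lesssim2^{j/2}|\Phi|_0\qquad(\Phi\in H_j),\tag{2.2}
$$
$$
2^je_j(\Psi)\lesssim|\Psi-P_j\Psi|_1,\qquad\sum_j4^je_j(\Psi)^2\lesssim|\Psi|_1^2,\qquad\|\Psi\|_H\lesssim[\Psi]\lesssim|\Psi|_0^{1/2}|\Psi|_1^{1/2}.\tag{2.3}
$$
Young's inequality for sequences gives
$$
\Big|\sum_j\Phi_j\Big|_1^+\lesssim\Big(\sum_j4^j(|\Phi_j|_0^+)^2\Big)^{1/2}\qquad(\Phi_j\in H_j).\tag{2.4}
$$
Finally, any seminorm on $V$ bounded by $C|\Psi|_0^{1/2}|\Psi|_1^{1/2}$ is bounded by $C'[\Psi]$. To see this, sum over the blocks $(P_j-P_{j-1})\Psi$.

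### 2.2 The equation

Let $\hat u=T_h\Psi$, $\hat w=T_h\Phi$, $\nabla^h=(\partial_x-zh_xh^{-1}\partial_z,\ h^{-1}\partial_z)$ and $\beta=T_h\Theta-z(\gamma\Theta)e_2$. Define
$$
\begin{aligned}
n(\Psi,\Phi)&=\int_Qh\,\hat u\cdot\hat w,\qquad m(\Psi,\Phi)=n(\Psi,\Phi)+(\gamma\Psi,\gamma\Phi),\\
a(\Psi,\Phi)&=\nu\int_Qh\,\nabla^h\hat u:\nabla^h\hat w,\\
c(\Theta;\Psi,\Phi)&=\tfrac12\int_Qh\,(\beta\cdot\nabla^h\hat u\cdot\hat w-\beta\cdot\nabla^h\hat w\cdot\hat u),\\
k(\xi;\Psi,\Phi)&=\int_Qh\,\hat u\cdot T'_h[\xi]\Phi+\tfrac12\int_Q\xi\,\hat u\cdot\hat w,\\
b(\Theta;\Psi,\Phi)&=k(\gamma\Theta;\Psi,\Phi)-c(\Theta;\Psi,\Phi).
\end{aligned}
$$
Here $T_h'[\xi]\Phi=\Phi_z\,(-\xi/h^2,\ z(\xi/h)_x)$ is the derivative of $T_h\Phi$ with respect to $h$. The form $k$ is first defined for $\xi\in B_1$. It extends to $\xi\in B_{1/2}$ by (2.9) below.

For $\Psi,\Phi\in V$ and $\xi=\gamma\Psi$ we have
$$
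b(\Psi;\Psi,\Phi)=\int_{\Omega_h}\frac yh\,\xi\,w_1\Delta\psi-\mathfrak b(u,w)+\tfrac12\int\xi^2\gamma\Phi .\tag{2.5}
$$
To check this, first treat $\xi$ as an independent element of $B_1$. Direct differentiation gives
$$T_h'[\xi]\Phi-z\xi h^{-1}\partial_z\hat w=T_h(-z\xi\hat w_1),$$
and $z\xi\hat w_1\in H^1_0(Q)$. Integration by parts in $z$ gives
$$
\tfrac12\int_Qz\xi(\hat u_z\cdot\hat w-\hat w_z\cdot\hat u)=\tfrac12\int\xi\,\gamma\Psi\,\gamma\Phi-\tfrac12\int_Q\xi\,\hat u\cdot\hat w-\int_Qz\xi\,\hat u\cdot\hat w_z .
$$
Adding $k$ and applying Green's formula proves (2.5), by density in $\xi$.

Put $\ell(\Phi)=P_{in}\Phi(0,1)-P_{out}\Phi(L,1)$ and $g^i(\Phi)=\int_QG_f^i\cdot T_h\Phi+\int G_s^i\gamma\Phi$. These are bounded functionals on $H$. The Appendix shows that weak solutions are exactly the adapted processes $(\eta,\Psi)$, weakly continuous in $B_2\times H$, with $h>0$ and $\Psi\in L^2_tV$, such that
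$$
\eta_t=\gamma\Psi,\qquad d\,m(\Psi,\Phi)=\big[b(\Psi;\Psi,\Phi)-a(\Psi,\Phi)+\ell(\Phi)-(\Lambda\eta,\gamma\Phi)\big]dt+g(\Phi)\,dW\tag{2.6}
$$
for every fixed $\Phi\in\mathcal D$.

We may also use adapted test functions with paths in $L^\infty_t\mathcal D\cap W_t^{1,1}H$, if we add $m(\Psi,\Phi_t)\,dt$ on the right. This follows by applying the finite-dimensional product rule to $P_j\Phi$ and letting $j\to\infty$.

### 2.3 Truncation

For $K>1/R$ let $\mathcal X_K=\{\|\eta\|_2+\|\Psi\|_H\le K,\ h\ge1/K\}$. Choose a smooth $\kappa\ge1/(2K)$ with $\kappa(s)=s$ for $s\ge1/K$. The *truncated system* is (2.6) with three changes:

* $h$ is replaced by $\kappa(R+\eta)$ in all forms and in $G$;
* $k(\gamma\Theta;\cdot,\cdot)$ is replaced by $k(\kappa'(R+\eta)\gamma\Theta;\cdot,\cdot)$;
* $G$ is multiplied by a compactly supported Lipschitz function of $\|\eta\|_2+\|\Psi\|_H$ that equals $1$ on $[0,K]$.

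This system is defined on all of $B_2\times H$ and agrees with (2.6) on $\mathcal X_K$. Its noise $g$ is bounded, and Lipschitz on bounded sets, with values in $\ell^2(H')$.

**Until the end of Section 6 we work with the truncated system.** Implicit constants may depend on $K$ and on a bound for $\|\eta\|_2+\|\Psi\|_H$. Such a bound can always be arranged by stopping.

**Lemma 2.**

(i) We have $n(\Psi,\Psi)\simeq|\Psi|_0^2$, $m(\Psi,\Psi)\simeq\|\Psi\|_H^2$ and $a(\Psi,\Psi)\simeq|\Psi|_1^2$. Also $n(\Psi,\Phi)=\int\mathsf B\nabla\Psi\cdot\nabla\Phi$, where the matrix $\mathsf B$ is a bounded multiplier on $L^2(Q)$ and on $H^1(Q)$.

(ii) The form $b$ satisfies
$$|b(\Theta;\Psi,\Phi)|\lesssim|\Theta|_1[\Psi][\Phi]+[\Theta]|\Psi|_1[\Phi]+[\Theta][\Psi]|\Phi|_1.\tag{2.7}$$

(iii) Let $\eta\in L_t^\infty B_2$ and $\eta_t=\gamma\Theta$ with $\Theta\in L^2_tV$. For $\Psi,\Phi\in V$, the function $n(\Psi,\Phi)$ is absolutely continuous in time. Its derivative is linear in $\Theta$, and
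$$\dot n(\Psi,\Phi)=b(\Theta;\Psi,\Phi)+b(\Theta;\Phi,\Psi),\qquad|\dot n(\Psi,\Phi)|\lesssim|\Theta|_1[\Psi][\Phi].\tag{2.8}$$

(iv) For two displacements $\eta_1,\eta_2$ and the same arguments, the differences of $\mathsf B,n,a,b,\dot n$ satisfy the same upper bounds with an extra factor $\|\eta_1-\eta_2\|_2$.

*Proof.* One-dimensional interpolation and Ladyzhenskaya's inequality give
$$\|F\|_{L^4(Q)}+\|F\|_{L^2_zL_x^\infty}+\|F\|_{L^2_zH_x^{1/2}}\lesssim\|F\|^{1/2}\|F\|_{H^1}^{1/2}.$$
In particular, functions in $H^1(0,L)$ are multipliers on $L^2(Q)$ and $H^1(Q)$.

All coefficients of $T_h$, of its inverse $\hat u\mapsto\nabla\Psi$, and of $\nabla^h$ are polynomials in $z$ with coefficients in $H^1(0,L)$. These coefficients are locally Lipschitz functions of $\eta\in B_2$. With Poincaré's inequality, this proves (i).

Hölder's inequality and $\|\gamma\Theta\|\lesssim[\Theta]$ bound $c$ by the last two terms of (2.7).

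The form $k$ is a sum of terms $\int\xi\,\varpi\,dx$ and $\int\xi_x\,\varpi\,dx$. Here $\varpi=\int_0^1F_1F_2\,dz$, and $F_1,F_2$ are components of $\nabla\Psi,\nabla\Phi$ times multipliers as above. Sine and cosine expansions give $|\int\xi_x\varpi|\lesssim\|\xi\|_{1/2}\|\varpi\|_{H^{1/2}}$. Since $H^{1/2}\cap L^\infty$ is an algebra, we obtain
$$|k(\xi;\Psi,\Phi)|\lesssim\|\xi\|_{1/2}[\Psi][\Phi].\tag{2.9}$$
Lipschitz functions such as $\kappa'(R+\eta)$ are multipliers on $B_{1/2}$. This proves (ii).

The form $c$ is antisymmetric in its last two arguments, so (2.9) gives the bound in (2.8). The identity in (2.8) is the chain rule. It is justified by replacing $\eta$ with $\pi_j\eta$ and letting $j\to\infty$. Part (iv) follows from the Lipschitz dependence of the coefficients. ∎

## 3. An Itô formula

Let $\Pi_j$ be the $m$-orthogonal projection of $H$ onto $H_j$. Put $\Pi_{-1}=0$ and $\Delta_j=\Pi_j-\Pi_{j-1}$.

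**Lemma 3.** If $Y\in H_j$ and $|m(Y,\Phi)|\le\lambda|\Phi|_0$ for all $\Phi\in H_j$, then $|Y|_0^+\lesssim\lambda$. Consequently
$$
|(\Pi_j-P_j)\Psi|_0^+\lesssim e_j(\Psi),\qquad|\Delta_j\Psi|_0\lesssim e_{j-1}(\Psi),\qquad[\Pi_j\Psi]\lesssim[\Psi].\tag{3.1}
$$

*Proof.* The choice $\Phi=Y$ gives $|Y|_0\lesssim\lambda$. The choice $\Phi=J\gamma Y\in H_j$ gives $\|\gamma Y\|_{1/2}^2\lesssim(\lambda+|Y|_0)\|\gamma Y\|_{1/2}$. This proves the first claim.

For $\Phi\in H_j$ we have $m((\Pi_j-P_j)\Psi,\Phi)=n(\Psi-P_j\Psi,\Phi)$, because the beam components of $\Psi-P_j\Psi$ and $\Phi$ are orthogonal. This gives the first bound in (3.1). The other two follow from it and (2.2). ∎

For $g\in\ell^2(H')$, let $\|g\|_*$ be its norm when $H$ carries the inner product $m$.

**Lemma 4.** Let $\eta$ be an adapted process as in Lemma 2(iii). Let $(v,Z)$ be progressively measurable, with bounded paths in $B_2\times H$ and $Z\in L_t^2V$. Suppose that
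$$
v_t=\gamma Z+r,\qquad d\,m(Z,\Phi)=[F(\Phi)-(\Lambda v,\gamma\Phi)]\,dt+g(\Phi)\,dW\quad(\Phi\in H_\infty).\tag{3.2}
$$
Assume that, almost surely, $r\in L^2_tB_{3/2}$, $g\in L^2_t\ell^2(H')$, and $|F(\Phi)|\le f_1|\Phi|_1+f_2[\Phi]$ with $f_1\in L_t^2$ and $f_2\in L_t^{4/3}$. Then $v\in L^2_tB_{5/2}$, and
$$
d\,m(Z,Jv)+\|v\|_{5/2}^2\,dt=[F(Jv)+m(Z,Jv_t)]\,dt+g(Jv)\,dW,\tag{3.3}
$$
$$
\tfrac12d\big(m(Z,Z)+\|v\|_2^2\big)=\big[F(Z)-\tfrac12\dot n(Z,Z)+(\Lambda v,r)+\tfrac12\|g\|_*^2\big]dt+g(Z)\,dW.\tag{3.4}
$$
The term $m(Z,Jv_t)$ is defined through the bound $|m(Z,J\zeta)|\lesssim|Z|_1\|\zeta\|_{1/2}$.

*Proof.* Test (3.2) with $J\pi_jv$. This gives (3.3) with $\pi_jv$ in place of $v$. Every term other than $\int\|\pi_jv\|_{5/2}^2$ converges in probability as $j\to\infty$. Monotone convergence then gives $v\in L_t^2B_{5/2}$ and (3.3).

Next fix a basis of $H_j$. Let $\mu$ be the vector representing $m(Z,\cdot)|_{H_j}$, and let $\mathsf M$ be the Gram matrix of $m$. Then $\mu$ is a continuous semimartingale, $\mathsf M$ is absolutely continuous, and $m(\Pi_jZ,\Pi_jZ)=\mu\cdot\mathsf M^{-1}\mu$.

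The finite-dimensional Itô formula now gives (3.4) with $\Pi_jZ$, $\pi_jv$ and $g|_{H_j}$ in place of $Z$, $v$ and $g$. There is one extra drift term, $-(\Lambda v,\gamma(\Pi_j-P_j)Z)$. By (2.2), (2.3) and (3.1),
$$|(\Pi_j-P_j)Z|_1^+\lesssim|Z-P_jZ|_1\to0\quad\text{in }L_t^2 .$$
Since $v\in L^2_tB_{5/2}$, the extra term tends to zero in $L^1_t$.

Moreover $\Pi_jZ\to Z$ in $L_t^2V$, and in $H$ at every time, boundedly. Hence $[\Pi_jZ-Z]\to0$ in $L^4_t$. All the remaining terms therefore converge. ∎

Apply the lemma to a solution, with $(v,Z,r)=(\eta,\Psi,0)$. The hypothesis on $F$ follows from (2.7) and $[\Psi]\lesssim|\Psi|_1^{1/2}$. Since $b(\Psi;\Psi,\Psi)=\frac12\dot n(\Psi,\Psi)$, we obtain $\eta\in L^2_tB_{5/2}$ and
$$
d\mathcal E+\nu D^2\,dt=\big[\ell(\Psi)+\tfrac12\|g\|_*^2\big]dt+g(\Psi)\,dW,\tag{3.5}
$$
where $\mathcal E=\frac12m(\Psi,\Psi)+\frac12\|\eta\|_2^2$ and $\nu D^2=a(\Psi,\Psi)$.

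The form $m$ is norm-continuous in time, because $\eta\in C_tC^1_x$. So continuity of $\mathcal E$ upgrades the weak continuity of $(\eta,\Psi)$ to strong continuity in $B_2\times H$.

## 4. Splitting the difference of two kinetic energies

We first need a quantitative decay of high modes.

**Lemma 5.** Let $\lambda\ge1$ and $F\in H^1(Q)^2$, with $\|F\|\le1$ and $\|F\|_{H^1}\le\lambda$. Then
$$\Big|\int_QF\cdot\nabla(\Phi-P_j\Phi)\Big|\lesssim(\lambda2^{-j})^{1/6}|\Phi|_0\qquad(\Phi\in X).$$

*Proof.* We may assume $|\Phi|_0=1$ and $r:=(2^j/\lambda)^{1/3}\ge1$. We must prove the bound $Cr^{-1/2}$. Write $\Phi-P_j\Phi=\Phi^\circ+E\zeta$.

Let $F_k(z)$ denote the sine coefficients of $F_1$ and the cosine coefficients of $F_2$. Then $\sum_k\sup_z|F_k|^2\lesssim\|F\|\|F\|_{H^1}\le\lambda$. The formula for $E$ gives
$$\Big|\int F\cdot\nabla E\zeta\Big|\lesssim\sum_k\frac{|\zeta_k|}k\sup_z|F_k|\lesssim\lambda^{1/2}\|\zeta\|_{-1}\lesssim(\lambda2^{-j})^{1/2}.$$

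For $\Phi^\circ$ we use that, on a boundary strip of width $s$, any $f\in H^1(Q)$ satisfies $\|f\|^2_{L^2(\text{strip})}\lesssim s\|f\|\|f\|_{H^1}$. Cutting $F$ off within distance $\simeq(\lambda r)^{-1}$ of $\partial Q$ gives $F'\in H_0^1$ with
$$\|F-F'\|\lesssim r^{-1/2},\qquad\|F'\|\le1,\qquad\|F'\|_{H^1}\lesssim\lambda r.$$

Let $\nabla\Theta$ be the $L^2$ projection of $F'$ onto $\nabla X^\circ$. Expand in the basis (2.1) and integrate by parts. This gives $\|\Theta\|_{H^1}\lesssim1$, $\|\Theta\|_{H^2}\lesssim\lambda r$, and $\Theta_x=0$ at $x=0,L$.

Let $c_0$ be the constant value of $\Theta$ on $z=1$, and let $s=(\lambda r^2)^{-1}$. Put
$$\Theta'=\Theta-(\Theta-c_0)\,\omega((1-z)/s)\in V^\circ .$$
Poincaré's inequality in the strip gives $\|\nabla(\Theta-\Theta')\|\lesssim(s\lambda r)^{1/2}=r^{-1/2}$ and $\|\Theta'\|_{H^2}\lesssim\lambda r^2$. Therefore
$$\Big|\int F\cdot\nabla\Phi^\circ\Big|\lesssim r^{-1/2}+\|A\Theta'\|_{X^\circ}\|A^{-1}\Phi^\circ\|_{X^\circ}\lesssim r^{-1/2}+\lambda r^22^{-j}\lesssim r^{-1/2}.\qquad∎$$

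Now take two displacements $\eta_1,\eta_2$, with forms $m_i,n_i$ and projections $\Pi^i_j,\Delta^i_j$. Put
$$\delta=\|\eta_1-\eta_2\|_2,\qquad\bar n=n_1-n_2=m_1-m_2 .$$
Define $\Gamma^i_j\Psi\in H_j$ by $m_i(\Gamma_j^i\Psi,\Phi)=\bar n(\Psi,\Phi)$ for all $\Phi\in H_j$. By Lemmas 2 and 3,
$$|\Gamma_j^i\Psi|_0^+\lesssim\delta|\Psi|_0.\tag{4.1}$$
On $H_\infty$, where the sums are finite, set
$$
\mathcal R=\sum_{j\ge0}\Gamma_j^1\Delta_j^2,\qquad\mathcal S=\sum_{l\ge1}\Gamma^2_{l-1}\Delta_l^1 .
$$
Both operators map each $H_N$ into itself.

**Proposition 6.** The operators $\mathcal R,\mathcal S$ extend to $H$, and
$$\bar n(\Psi,\Phi)=m_1(\mathcal R\Psi,\Phi)+m_2(\Psi,\mathcal S\Phi).\tag{4.2}$$
For $\mathcal T\in\{\mathcal R,\mathcal S\}$,
$$|\mathcal T\Psi|_1^+\lesssim\delta|\Psi|_1,\qquad[\mathcal T\Psi]\lesssim\delta[\Psi],\qquad\|\mathcal T\Psi\|_H\lesssim\delta\|\Psi\|_H.\tag{4.3}$$
Suppose also that $\partial_t\eta_i=\gamma\Psi_i$ with $\Psi_i\in L^2_tV$. Then $\mathcal S\Phi$ is absolutely continuous for $\Phi\in H_\infty$, and for $\Psi\in V$
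$$|m_2(\Psi,\dot{\mathcal S}\Phi)|\lesssim\big(|\Psi_1-\Psi_2|_1+\delta|\Psi_1|_1+\delta|\Psi_2|_1\big)[\Psi][\Phi].\tag{4.4}$$

*Proof.* We argue on $H_\infty$ and extend by density.

**Step 1: the identity and the first two bounds.** By the definitions,
$$
m_1(\mathcal R\Psi,\Phi)=\sum_{l\le j}\bar n(\Delta_j^2\Psi,\Delta_l^1\Phi),\qquad m_2(\Psi,\mathcal S\Phi)=\sum_{j<l}\bar n(\Delta_j^2\Psi,\Delta_l^1\Phi).\tag{4.5}
$$
Adding these gives (4.2).

By (3.1) and (4.1), the $j$-th term of $\mathcal T\Psi$ lies in $H_j$ and has $|\cdot|_0^+$ norm at most $C\delta e_{j-1}(\Psi)$. The first two bounds in (4.3) now follow from (2.2)–(2.4).

**Step 2: the bound on $H$.** Let $M_i,\bar N$ be the operators on $H$ that represent $m_i,\bar n$. Put
$$\|\Psi\|^2_{(\theta)}=\sum_j4^{\theta j}\|(P_j-P_{j-1})\Psi\|_H^2.$$
Apply Lemma 5 to $F=\mathsf B\nabla\Psi$ with $\Psi\in H_l$. For $j\ge l$ it gives
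$$\|(\mathrm{Id}-P_j)M_iP_l\|_{H\to H}\lesssim2^{(l-j)/6},\qquad\|(\mathrm{Id}-P_j)\bar NP_l\|_{H\to H}\lesssim\delta\,2^{(l-j)/6}.$$
By Schur's test, $M_i$ and $\bar N$ have norms $O(1)$ and $O(\delta)$ for $\|\cdot\|_{(\theta)}$ when $0\le\theta\le\frac17$.

For small $c_1>0$, the operator $\mathrm{Id}-c_1M_i$ is a strict contraction on $H$. By interpolation it remains a strict contraction for $\|\cdot\|_{(\theta)}$, for some uniform $\theta>0$. This is a simple case of Shneiberg's stability argument. Hence $M_i^{-1}$ is bounded in that norm.

Let $l\le j$. Since $\Delta_j^2\Psi$ is $m_2$-orthogonal to $H_{j-1}$,
$$
|\bar n(\Delta_j^2\Psi,\Delta^1_l\Phi)|=\big|m_2\big(\Delta_j^2\Psi,(\mathrm{Id}-P_{j-1})M_2^{-1}\bar N\Delta_l^1\Phi\big)\big|\lesssim\delta\,2^{-\theta|j-l|}\|\Delta_j^2\Psi\|_H\|\Delta_l^1\Phi\|_H .
$$
The same bound holds for $j<l$, with the roles exchanged. By orthogonality, $\sum_j\|\Delta_j^i\Psi\|_H^2\simeq\|\Psi\|_H^2$. So (4.5) gives the third bound in (4.3).

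**Step 3: the time derivative.** Let $\Phi\in H_N$ and $Y_l=\Gamma^2_{l-1}\Delta_l^1\Phi$. These vectors solve finite linear systems with absolutely continuous coefficients. Differentiate the equation defining $Y_l$, and then test it with $\Pi^2_{l-1}\Psi$. This gives
$$
m_2(\Psi,\dot Y_l)=\dot{\bar n}(\Delta_l^1\Phi,\Pi^2_{l-1}\Psi)-\dot n_2(Y_l,\Pi^2_{l-1}\Psi)+\bar n(\dot\Delta_l^1\Phi,\Pi^2_{l-1}\Psi).
$$
We have $\sum_l[\Delta_l^1\Phi]\lesssim[\Phi]$, $\sum_l[Y_l]\lesssim\delta[\Phi]$ and $[\Pi_{l-1}^2\Psi]\lesssim[\Psi]$. By Lemma 2(iii) and (iv), the sums of the first two terms satisfy (4.4).

For the third term, sum by parts. Since $\dot\Pi_N^1\Phi=0$, the sum equals $-\sum_{l<N}\bar n(\dot\Pi_l^1\Phi,\Delta_l^2\Psi)$. Differentiating the definition of $\Pi^1_l$ gives
$$m_1(\dot\Pi_l^1\Phi,Y)=\dot n_1(\Phi-\Pi_l^1\Phi,Y)\qquad(Y\in H_l).$$
Take $Y=\Gamma_l^1\Delta_l^2\Psi$. Then
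$$
|\bar n(\dot\Pi_l^1\Phi,\Delta_l^2\Psi)|=|\dot n_1(\Phi-\Pi_l^1\Phi,\Gamma_l^1\Delta_l^2\Psi)|\lesssim|\Psi_1|_1[\Phi]\;\delta\,2^{l/2}e_{l-1}(\Psi).
$$
Summing over $l$ completes the proof. ∎

## 5. Pathwise uniqueness and stability

**Proposition 7.** Let $(\eta_i,\Psi_i)$, $i=1,2$, solve the truncated system with the same $W$, stopped so that they stay in a bounded subset of $B_2\times H$. Put
$$\rho=1+|P_{in}|+|P_{out}|+|\Psi_1|_1+|\Psi_2|_1+\|\eta_2\|_{5/2},$$
which lies in $L^2_t$ almost surely by Section 3. There is a continuous process
$$\mathcal Z\simeq\|\eta_1-\eta_2\|_2^2+\|\Psi_1-\Psi_2\|_H^2$$
such that $\exp(-C\int_0^t\rho^2)\,\mathcal Z(t)$ is a supermartingale. In particular, solutions with the same initial state coincide.

*Proof.* **Step 1: the corrected difference.** Set
$$v=\eta_1-\eta_2,\qquad Z=\Psi_1-\Psi_2+\mathcal R\Psi_2,\qquad r=-\gamma\mathcal R\Psi_2 .$$
Then $v_t=\gamma Z+r$. By (4.2),
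$$m_1(Z,\Phi)=m_1(\Psi_1,\Phi)-m_2(\Psi_2,\Phi+\mathcal S\Phi).$$
For $\Phi\in H_\infty$, test the first equation with $\Phi$ and the second with $\Phi+\mathcal S\Phi$. The latter is adapted and absolutely continuous, with values in a fixed $H_N$.

Write $F_i=b_i(\Psi_i;\Psi_i,\cdot)-a_i(\Psi_i,\cdot)+\ell$. We obtain (3.2) for the form $m_1$, with
$$
\begin{aligned}
F(\Phi)&=F_1(\Phi)-F_2(\Phi)-F_2(\mathcal S\Phi)+(\Lambda\eta_2,\gamma\mathcal S\Phi)-m_2(\Psi_2,\dot{\mathcal S}\Phi),\\
g(\Phi)&=g_1(\Phi)-g_2(\Phi)-g_2(\mathcal S\Phi).
\end{aligned}
$$

**Step 2: bounds on the sources.** Put
$$N=\|Z\|_H+\delta,\qquad\alpha=|Z|_1,\qquad s=\rho N.$$
By (4.3), $N\simeq\|\Psi_1-\Psi_2\|_H+\delta$. By (2.3), $[\Psi_i]\lesssim\rho^{1/2}$ and $\rho^{1/2}[Z]\lesssim(s\alpha)^{1/2}$. Using (4.3) again,
$$
|\Psi_1-\Psi_2|_1\lesssim\alpha+s,\qquad\rho^{1/2}[\Psi_1-\Psi_2]\lesssim(s\alpha)^{1/2}+s,\qquad\|r\|_{3/2}\lesssim s,\qquad\|g\|_*\lesssim N.
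$$
We estimate the terms of $F$ in turn.

* The viscous terms equal $-a_1(Z,\Phi)+O(s|\Phi|_1)$.
* The terms $\ell(\mathcal S\Phi)$ and $(\Lambda\eta_2,\gamma\mathcal S\Phi)$ are $O(s|\Phi|_1)$. For the second we use $\|\gamma\mathcal S\Phi\|_{3/2}\lesssim\delta|\Phi|_1$.
* The terms $(b_1-b_2)(\Psi_2;\Psi_2,\Phi)$ and $b_2(\Psi_2;\Psi_2,\mathcal S\Phi)$ are $O(s|\Phi|_1+\rho^{1/2}s[\Phi])$.
* The terms $b_1(\Psi_1-\Psi_2;\Psi_1,\Phi)$ and $b_1(\Psi_2;\Psi_1-\Psi_2,\Phi)$ are bounded by the right side of (5.1) below, by (2.7).
* The term $m_2(\Psi_2,\dot{\mathcal S}\Phi)$ is $O(\rho^{1/2}(\alpha+s)[\Phi])$, by (4.4).

Hence $F$ extends to $V$, and
$$|F(\Phi)+a_1(Z,\Phi)|\lesssim\big(s+(s\alpha)^{1/2}\big)|\Phi|_1+\rho^{1/2}(\alpha+s)[\Phi].\tag{5.1}$$
Since $\rho,\alpha,s\in L_t^2$, Lemma 4 applies.

**Step 3: the Lyapunov functional.** We have $|\dot n_1(Z,Z)|\lesssim\rho[Z]^2\lesssim s\alpha$. By (5.1) and Young's inequality, the drift in (3.4) is at most
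$$-c\alpha^2+Cs^2+Cs\|v\|_{5/2}.$$
In (3.3) we have $|Jv|_1\lesssim\delta$ and $\|v_t\|_{1/2}\lesssim\alpha+s$. So the drift on its right side is at most $C(\alpha^2+s^2)$. Also $|m_1(Z,Jv)|\lesssim N^2$.

For a small fixed $\varepsilon>0$, the process
$$\mathcal Z=\tfrac12m_1(Z,Z)+\tfrac12\|v\|_2^2+\varepsilon\,m_1(Z,Jv)$$
therefore satisfies $\mathcal Z\simeq N^2$. Its drift is at most
$$-(c-C\varepsilon)\alpha^2-\varepsilon\|v\|_{5/2}^2+Cs\|v\|_{5/2}+Cs^2\le C'\rho^2\mathcal Z .$$
Thus $\exp(-C'\int\rho^2)\mathcal Z$ is a nonnegative local supermartingale, and hence a supermartingale. ∎

## 6. Existence for the truncated system

**Proposition 8.** For every initial state in $B_2\times H$, the truncated system has a global solution adapted to the completed filtration of $W$.

*Proof.* Fix $T$.

**Approximation.** Let $(\eta^N,\Psi^N)\in\pi_NB_0\times H_N$ solve the truncated system for $\Phi\in H_N$, with projected initial data. In the variables $\eta^N$ and $m(\Psi^N,\cdot)|_{H_N}$, this is an SDE with locally Lipschitz coefficients. It satisfies (3.3), and (3.5) with $g|_{H_N}$.

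The flux $q=\Psi(\cdot,1)$ satisfies $q_x=-\gamma\Psi$ and $\int q\,dx=\int_{\Omega_h}u_1$. Hence
$$|\ell(\Psi)|\le C(|P_{in}|+|P_{out}|)(1+\mathcal E),\tag{6.1}$$
with $C$ independent of the state. The Burkholder–Davis–Gundy and Gronwall inequalities bound $\mathbb E[\sup_t\mathcal E+\int D^2]$ uniformly in $N$. So the approximations are global. Using (3.3) as well, the quantities
$$\mathcal B_N=\sup_{t\le T}(\|\eta^N\|_2+\|\Psi^N\|_H)+\int_0^T(|\Psi^N|_1^2+\|\eta^N\|_{5/2}^2)\,dt$$
are bounded in probability.

**Tightness.** By the Aubin–Lions lemma, $\eta^N$ is tight in $C_tC^1_x\cap L_t^2B_2$.

Fix $j$. For $N\ge j$, the process $\mu_j^N=m(\Psi^N,\cdot)|_{H_j}$ has a bounded diffusion coefficient, and its drift is bounded in probability in $L_t^{4/3}$. So it is tight in $C_tH_j'$. Hence $\Pi_j\Psi^N$ is tight in $C_tH_j$.

Since $\|\Psi^N-\Pi_j\Psi^N\|_H\lesssim2^{-j/2}|\Psi^N|_1$, the sequence $\Psi^N$ is tight in $L^2_tH$. Thus $U^N=(\eta^N,\Psi^N,(\mu_j^N)_j)$ is tight in the corresponding Polish product space.

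**Limits are solutions.** Consider a sequence that converges in this space with $\mathcal B_N$ bounded. Along it, $\Psi^N\rightharpoonup\Psi$ in $L^2_tV$, $[\Psi^N-\Psi]\to0$ in $L_t^2$, and $\eta^N\to\eta$ in $L_t^pB_2$ for all $p<\infty$.

By Lemma 2, every integrated drift term converges. In $k$ the first argument converges weakly and the second strongly; in $c$ it is the reverse. The noise coefficients converge in $L^2_t\ell^2(H')$.

Consequently, if copies of $(U^N,W)$ converge in probability, then so do the drift terms. The stochastic integrals converge by [17, Lemma 2.1]. That lemma states that convergence in probability of the Wiener processes, and of the integrands in $L_t^2$, implies convergence in probability of the integrals in $L^2_t$.

The limits $\mu_j$ determine an adapted, weakly continuous version of $\Psi$. So any such limit is a solution.

**Convergence on the original space.** We use the Gyöngy–Krylov criterion [16, Lemma 1.1]. It states that a sequence in a Polish space converges in probability if every pair of subsequences has a joint subsequential limit in law supported on the diagonal.

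Apply Skorokhod's theorem to a pair of subsequences together with $W$. We obtain two solutions with the same initial state and the same noise. This noise is a Wiener process for their joint filtration, because independence of increments passes to the limit. By Proposition 7 the two solutions agree.

Hence $U^N$ converges in probability on the original space, and its limit is the required solution. The solutions for different $T$ agree by uniqueness. ∎

## 7. Absence of contact

We return to the untruncated system. Put $\mathcal I(t)=\int_0^Lh^{-1}dx$.

**Proposition 9.** Let a weak solution satisfy $\mathcal E\le M$ on $[0,\tau]$. There is a continuous process $\mathcal N\simeq\mathcal I$ such that $\exp(-C\int_0^t(1+D^2))\,\mathcal N(t)$, stopped at $\tau$, is a supermartingale.

**In this section all constants depend only on $M,L,R,\nu$.** In particular they do not depend on $\min h$ or on $G$.

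*Proof.* **Step 1: consequences of the energy bound.** The clamped conditions let us regard $h$ as an element of $H^2(\mathbb T)$, where $\mathbb T=\mathbb R/L\mathbb Z$. For $|s|\le L$,
$$0<h(x+s)\le h(x)+sh_x(x)+C|s|^{3/2}.$$
Take $|s|\simeq h(x)^{2/3}$, and also apply the inequality at a minimum point. This gives
$$|h_x|\lesssim h^{1/3}\lesssim1,\qquad\mathcal I\gtrsim(\min h)^{-1/3}\gtrsim1.\tag{7.1}$$
There is a fixed neighbourhood $U$ of the endpoints on which $h\ge R/2$. Fix $\theta\in C_c^\infty(0,L)$ with $\theta=1$ outside $U$.

Put $\mathsf d(x)^2=\int_0^h|\nabla u|^2dy$, so that $\|\mathsf d\|=D$. Let $q=\int_0^hu_1\,dy$, so that $\xi=-q_x$. Each component of $u$ vanishes at one end of each vertical segment. Therefore
$$|u|+|\xi|\lesssim h^{1/2}\mathsf d,\qquad|q|\lesssim h^{3/2}\mathsf d.\tag{7.2}$$

For $\phi\in H^2(\mathbb T)$ put $\|\phi\|_h=\|\phi\|+\|h^{3/2}\phi_{xx}\|$. Then
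$$\|h^{3/4}\phi_x\|^2+\|h^{1/2}\phi\|_\infty^2\lesssim\|\phi\|\,\|\phi\|_h.\tag{7.3}$$
For the first term, integrate $\int h^{3/2}\phi_x^2$ by parts and use $h^{1/2}|h_x|\lesssim h^{3/4}$. For the second, integrate $(h\phi^2)_x$.

Writing $\int\xi\phi_x=\int q\,(\theta\phi_x)_x+\int\xi(1-\theta)\phi_x$, we deduce
$$\Big|\int\xi\phi_x\Big|\lesssim(1+D)\|\phi\|_h.\tag{7.4}$$

**Step 2: a regularized slope.** Let $\mathcal L=1+\varepsilon h^3\partial_x^4$ on $\mathbb T$. Then
$$
\langle\mathcal L\phi,\phi\rangle=\|\phi\|^2+\varepsilon\|h^{3/2}\phi_{xx}\|^2+\varepsilon\int\phi_{xx}\big(6h^2h_x\phi_x+6hh_x^2\phi+3h^2h_{xx}\phi\big).
$$
By (7.1) and (7.3), the last integral is at most $C\|\phi\|^{1/2}\|\phi\|_h^{3/2}$ in absolute value. For small $\varepsilon$ we get $\langle\mathcal L\phi,\phi\rangle\gtrsim\varepsilon\|\phi\|_h^2$. By the Lax–Milgram lemma there is a unique $f$ with
$$f+\varepsilon h^3f_{xxxx}=h_x.\tag{7.5}$$
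It lies in $H^4(\mathbb T)$ and satisfies $\|f\|\lesssim1$.

Multiplying (7.5) by $-f_{xx}$ gives
$$\|f_x\|^2+\varepsilon\|h^{3/2}f_{xxx}\|^2+3\varepsilon\int h^2h_xf_{xx}f_{xxx}=\int h_{xx}f_x.$$
The third term is absorbed in the same way, by (7.3) with $\phi=f_x$. We now fix $\varepsilon$ small enough for both absorptions. Put
$$Y=1+\|f_{xx}\|+\|h^{3/2}f_{xxxx}\|.$$
The last identity and (7.5) give
$$
\|f\|_{H^1}\lesssim1,\qquad\|h^{-3/2}(f-h_x)\|\lesssim Y,\qquad\int h_xf_{xxxx}=\|f_{xx}\|^2+\varepsilon\|h^{3/2}f_{xxxx}\|^2.\tag{7.6}
$$

Next we differentiate in time. We have
$$\mathcal L(t)(f(t)-f(s))=(h(t)-h(s))_x-\varepsilon(h(t)^3-h(s)^3)f_{xxxx}(s).$$
On each path, $h$ is bounded below on $[0,\tau]$ and is Lipschitz in time with values in $L^2$. So $f$ is Lipschitz in time with values in $H^2$, and
$$\mathcal Lf_t=\xi_x-3\varepsilon h^2\xi f_{xxxx}.$$
Test this with $f_t$. By (7.3), $|\int h^2\xi f_{xxxx}f_t|\le\|\xi\|\,Y\,\|h^{1/2}f_t\|_\infty\lesssim Y\|f_t\|_h$. Together with (7.4), this gives $\|f_t\|_h\lesssim D+Y$.

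Put $F=\theta f$. Equation (7.5) gives $\|f\|_{H^4(U)}\lesssim1$, so $\|F-f\|_{H^4}\lesssim1$. Hence
$$
\|F\|_{H^1}\lesssim1,\qquad\|F_x\|_\infty^2+\|F_{xx}\|+\|h^{-3/2}(F-h_x)\|\lesssim Y,\qquad\|F_t\|_h\lesssim D+Y.\tag{7.7}
$$

**Step 3: the test function.** Let $\chi(z)=(3z-z^3)/2$ and $\Phi=F(t,x)\chi(z)$. This process is adapted, with paths in $L^\infty_t\mathcal D\cap W_t^{1,\infty}H$. So it is admissible in (2.6). We have $\gamma\Phi=-F_x$ and $\ell(\Phi)=0$. Thus
$$
d\,m(\Psi,\Phi)=\big[m(\Psi,\Phi_t)+b(\Psi;\Psi,\Phi)-a(\Psi,\Phi)-(\Lambda\eta,\gamma\Phi)\big]dt+g(\Phi)\,dW.\tag{7.8}
$$
Put $\varphi=F\chi(y/h)$ and $w=\nabla^\perp\varphi$. Then $|w_1|\lesssim1/h$ and $|w|\lesssim1/h+|F_x|$. In particular
$$|m(\Psi,\Phi)|\lesssim\mathcal I^{1/2}.\tag{7.9}$$

*Elasticity.* By (7.6),
$$(\Lambda\eta,\gamma\Phi)=\int h_xF_{xxxx}+\int h_{xx}F_x\ge cY^2-C.$$

*Inertia.* The beam part of $m(\Psi,\Phi_t)$ equals $-\int qF_{txx}$. By (7.2), (7.3) and (7.7),
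$$|m(\Psi,\Phi_t)|\lesssim\int h^{3/2}\mathsf d\,\Big(\frac{|F_t|}h+|F_{tx}|+|F_{txx}|\Big)\lesssim D(D+Y).$$

*Convection.* Since $w$ vanishes near $x=0,L$, formula (2.5) becomes
$$b(\Psi;\Psi,\Phi)=\int\frac yh\,\xi\,w_1\Delta\psi-\int u\cdot\nabla u\cdot w-\int\xi^2F_x.$$
By (7.2), this is bounded by $C(D^2+(1+D)\|F_x\|_\infty)\lesssim D^2+(1+D)Y$.

*Viscosity, main part.* We have
$$a(\Psi,\Phi)=\nu\int(\psi_{yy}\varphi_{yy}+2\psi_{xy}\varphi_{xy}+\psi_{xx}\varphi_{xx}).$$
Here $\varphi_{yy}=-3Fy/h^3$ vanishes on the bottom, and $\psi_y$ vanishes on the beam. Integrating by parts in $y$ and using (7.2) and (7.7),
$$\int\psi_{yy}\varphi_{yy}=3\int\frac{qF}{h^3}=3\int\frac{qh_x}{h^3}+O(DY).$$
Since $h=R$ at the endpoints,
$$3\int\frac{qh_x}{h^3}=-\frac32\int\xi\,(h^{-2}-R^{-2})=\frac32\,\frac{d\mathcal I}{dt}+O(1).$$

*Viscosity, remainder.* Differentiating $\varphi$ gives
$$\int_{\Omega_h}(\varphi_{xy}^2+\varphi_{xx}^2)\lesssim\int_0^L\Big(hF_{xx}^2+\frac{F_x^2}h+\frac{F^2h_x^2}{h^3}+\frac{F^2h_{xx}^2}h\Big).\tag{7.10}$$
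Put $A_1^2=\int F_x^2/h$ and $A_2^2=\int F^4/h^3$. By (7.7), $A_1^2\lesssim Y\mathcal I$. Integration by parts gives
$$A_2^2=\frac32\int\frac{F^2F_x}{h^2}+\int\frac{F^3(F-h_x)}{h^3}\lesssim A_2(A_1+Y).$$
Hence $A_2\lesssim A_1+Y$. Moreover $\int F^2h_x^2/h^3\lesssim A_2^2+Y^2$, and
$$\Big\|\frac{F^2}h\Big\|_\infty\lesssim\int\Big(\frac{F^2}h+\frac{|FF_x|}h+\frac{F^2|h_x|}{h^2}\Big)\lesssim\mathcal I+\mathcal I^{1/2}(A_1+A_2).$$
Since $\|h_{xx}\|\lesssim1$, the right side of (7.10) is at most $C(Y^2+Y\mathcal I)$. So the viscous remainder is $O(DY+D(Y\mathcal I)^{1/2})$.

**Step 4: conclusion.** Set
$$\mathcal N=C_0+\tfrac{3\nu}2\mathcal I+m(\Psi,\Phi).$$
For large $C_0$, (7.1) and (7.9) give $\mathcal N\simeq\mathcal I$. By (7.8) and Step 3, the drift of $\mathcal N$ is at most
$$-cY^2+C\big(D^2+(1+D)Y+D(Y\mathcal I)^{1/2}\big)\le C'(1+D^2)\mathcal N.$$
The process in the statement is therefore a nonnegative local supermartingale, and hence a supermartingale. ∎

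## 8. Proof of Theorem 1

**(a) and (b).** Each path of a weak solution on $[0,\tau]$ lies in some $\mathcal X_K$. Until it leaves $\mathcal X_K$, it solves the truncated system. So Proposition 7 gives (a), and Section 3 gives (b).

**(c).** For large $K$, stop the solution from Proposition 8 at the first time $\tau_K$ when $\|\eta\|_2+\|\Psi\|_H\ge K$ or $\min h\le1/K$. By (a), these solutions fit together on $[0,\tau_*)$, where $\tau_*=\lim_K\tau_K>0$.

Estimate (1.3) follows from Proposition 9, the maximal inequality for nonnegative supermartingales, and (7.1).

Fix $T$ and $M>\mathcal E(0)$. Apply (1.3) at the minimum of $T$, $\tau_K$ and the first time at which $\mathcal E(t)+\int_0^tD^2$ reaches $M$. Let $K\to\infty$, and then $\delta\to0$. It follows that $\inf_{t<\tau_*}\min_xh>0$ almost surely on the event
$$\Big\{\tau_*\le T,\ \ \sup_{t<\tau_*}\mathcal E+\int_0^{\tau_*}D^2<M\Big\}.$$
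On this event the path then stays in a single $\mathcal X_K$, which contradicts the definition of $\tau_*$. So the event is null. Letting $M,T\to\infty$ proves (c).

**(d).** Hypothesis (N2) gives $\|g\|_*^2\le C(1+\mathcal E)$ and $\sum_i|g^i(\Psi)|^2\le C(1+\mathcal E)^2$. For the untruncated system, the constant in (6.1) is independent of $K$. So (3.5) and the Burkholder–Davis–Gundy and Gronwall inequalities give
$$\mathbb E\Big[\sup_{t\le T\wedge\tau_K}\mathcal E+\int_0^{T\wedge\tau_K}D^2\Big]\le C_T(1+\mathcal E(0)),$$
uniformly in $K$. By (c), $\tau_*=\infty$ almost surely.

Now let a sequence of initial states converge to a finite-energy state. Apply Proposition 7 with the limiting solution as solution $2$. By the last bound and (1.3), outside an event of arbitrarily small probability, both solutions stay in a fixed $\mathcal X_K$ on $[0,T]$ and $\int_0^T\rho^2$ is bounded by a fixed constant. These bounds are uniform along the sequence. The maximal inequality then gives convergence in probability, uniformly on $[0,T]$.

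**The periodic channel.** Suppose that $x\in\mathbb T$ and $u=0$ on the bottom. Let $R$ be the conserved mean height, let $B_s$ be the mean-zero functions in $H^s(\mathbb T)$, and put $\ell=0$. Only the following changes are needed.

* In $V$, replace the lateral condition by periodicity and add $\Psi_z|_{z=0}=0$. Use Fourier series in place of sine and cosine series in $x$. The functions $E\zeta$ already vanish near $z=0$.
* In the density argument after (2.1), and in Lemma 5, also cut off near $z=0$. The estimates are identical.
* The estimates of Lemma 2 hold for all positive $h\in H^2(\mathbb T)$ and all $\xi\in H^{1/2}(\mathbb T)$. So it does not matter that truncation changes their means.
* In Section 7, take $U=\emptyset$, $\theta=1$ and $\chi=3z^2-2z^3$. Now $\psi_y$ vanishes at both ends of each vertical segment, so $\int\psi_{yy}\varphi_{yy}=12\int qF/h^3$. The coefficient $3\nu/2$ in $\mathcal N$ becomes $6\nu$. ∎

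## Appendix. Equivalence of (1.2) and (2.6)

By stopping, we may assume that the solution stays in some $\mathcal X_K$. All time mollifications below use only the past, so they preserve adaptedness.

**(1.2) implies (2.6).** Smooth functions $\Phi\in\mathcal D$ that are independent of $z$ near $z=1$ are dense in $\mathcal D$. To see this, subtract $\Phi(x,1)\omega(1-z)$, whose $x$-factor can be smoothed directly. Then truncate the cosine series of the remainder, and approximate its coefficients in $H^2(0,1)$.

Take such a $\Phi$, and extend it to $z>1$ as a function independent of $z$. Let $h^j$ be $R$ plus a time mollification of $\pi_j\eta$ at scale $1/j$. Then $h^j\to h$ in $C_tC^1_x\cap L^2_tH^2\cap H^1_tL^2$. The convergence in $C_tC_x^1$ is uniform over paths in $\mathcal X_K$.

For large $j$, the function $\varphi^j=\Phi(x,y/h^j)$ gives an admissible pair $(\nabla^\perp\varphi^j,\gamma\Phi)$. Also $\varphi^j_t=0$ on $\partial\Omega_h$. Hence
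$$\int u\cdot\nabla^\perp\varphi_t^j=-\int\varphi_t^j\,\Delta\psi\longrightarrow\int\frac yh\,\xi\,w_1\Delta\psi\quad\text{in }L^1_t.$$
The other terms converge because $\nabla^\perp\varphi^j\to w$ uniformly and in $L^2_tH^1$. By (2.5), the limit is (2.6).

**(2.6) implies (1.2).** Given an admissible pair with $w=\nabla^\perp\varphi$, put $\Phi=\hat\varphi\in L_t^\infty\mathcal D\cap C_tH$. Then
$$\Phi_t=\widehat{\varphi_t}+\Theta,\qquad\Theta=z\xi\hat w_1\in L_t^\infty L^2(Q).$$
By this identity, time integrals of $\Theta$ are $C^1$ on $\overline Q$. They vanish on $\partial Q$, because $z\hat w_1=0$ at $z=0,1$ and $h=R$ at the endpoints.

Test (2.6) with time mollifications of $\Phi$, and pass to the limit. The contribution of $\widehat{\varphi_t}$ tends to $\int u\cdot w_t+\int\xi\zeta_t$. By Green's formula, the contribution of $\Theta$ tends to $-\int\frac yh\xi w_1\Delta\psi$, which cancels the first term of (2.5). This gives (1.2). ∎
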